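\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ingredient}{Ingredient}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\apmd}{ap\,md}

\begin{document}

\title[Energy minimizing $2$-spheres]{Energy minimizing $2$-spheres beyond the quadratic isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
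Meier, Vikman and Wenger extended the Sacks-Uhlenbeck theorem to compact quasiconvex metric spaces that admit a local quadratic isoperimetric inequality and contain no small essential spheres. We show that the quadratic bound can be replaced by any isoperimetric function $\delta$ with $\int_0\delta(r)r^{-2}\,dr<\infty$, and that this condition is sharp. It holds in every compact connected semialgebraic set. If discontinuous Sobolev maps are admitted, then classes of finite energy decompose into minimizers, with the energy identity, without any isoperimetric inequality. A version with countably many bubbles holds in every compact geodesic space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A homotopy class of maps from a closed surface to a closed Riemannian manifold $N$ need not contain a map of least energy, because minimizing sequences may concentrate and split off spheres. Sacks-Uhlenbeck \cite{SU} turned this obstruction into an existence theorem: $\pi_2(N)$ is generated by elements whose free homotopy classes contain energy minimizers. The way in which energy and topology are distributed among the spheres was analyzed further by Jost \cite{Jost} and Duzaar-Kuwert \cite{DK}.

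The theory of metric space valued Sobolev maps \cite{KS}, \cite{HKST} makes it possible to pose the same problem for singular targets. Breiner et al.~\cite{Breiner} treated compact locally ${\rm CAT}(1)$ spaces. The most general result we know of is due to Meier-Vikman-Wenger \cite{MVW}, who build on \cite{LW16} and \cite{SW}. Their central hypothesis is a local quadratic isoperimetric inequality. They use it to find representatives of finite energy, to contract spheres of small area, to cut off bubbles, and to obtain regularity. This hypothesis excludes targets as simple as the algebraic surface
\begin{equation}\label{eq:horn}
 \{(x,y,z)\in\R^3: x^2+y^2=z^3(1-z)\},
\end{equation}
where a circle of length $r$ around the cusp encloses an area of order $r^{5/3}$.

In this paper we determine how much of an isoperimetric inequality is needed. The answer involves the following condition, in which $D$ is the unit disc and $\ell$ denotes length.

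\begin{definition}
Let $\delta\colon(0,l_0]\to(0,\infty)$ be non-decreasing. A complete metric space $X$ admits a \emph{local $\delta$-isoperimetric inequality} if every sufficiently short non-constant Lipschitz curve $\gamma\colon S^1\to X$ is the trace of some $u\in W^{1,2}(D,X)$ with $\Area(u)\le\delta(\ell(\gamma))$. We speak of a \emph{Dini isoperimetric inequality} if
\begin{equation}\label{eq:dini}
 \int_0^{l_0}\frac{\delta(r)}{r^2}\,dr<\infty.
\end{equation}
\end{definition}

The quadratic inequality is the case $\delta(r)=Cr^2$. Condition \eqref{eq:dini} also holds for $Cr^{1+\varepsilon}$ and for $Cr|\log r|^{-1-\varepsilon}$, whenever $\varepsilon>0$.

\subsection{Statements of main results}
Throughout, $M$ is a closed connected surface with a Riemannian metric. We fix a definition of energy $E$, for instance that of Korevaar-Schoen or that of Reshetnyak; see Section~\ref{sec:sobolev}. For a continuous map $\varphi\colon M\to X$ let $e(\varphi)$ be the infimum of $E$ over the continuous Sobolev maps homotopic to $\varphi$.

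We use the terminology of \cite{MVW}. A \emph{decomposition} of $\varphi$ consists of a continuous map $\varphi_0\colon M\to X$ equal to $\varphi$ outside a disc $B$, and of the sphere $\varphi_1\colon S^2\to X$ formed by $\varphi|_B$ and $\varphi_0|_B$. It is required that $\varphi_1$ be essential, that is, not null-homotopic. The same is required of $\varphi_0$ when $M$ is a sphere. An \emph{iterated decomposition} $\varphi_0,\dots,\varphi_k$ arises from $\varphi$ in $k\ge0$ steps, each of which replaces one map by a decomposition of it. We say that $X$ has \emph{no small essential spheres} if the diameters of the essential maps $S^2\to X$ are bounded away from zero.

\begin{theorem}\label{thm:main}
Let $X$ be a compact quasiconvex metric space that admits a Dini isoperimetric inequality and has no small essential spheres. Then every continuous $\varphi\colon M\to X$ satisfies $e(\varphi)<\infty$ and has an iterated decomposition such that
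$$e(\varphi_0)+e(\varphi_1)+\dots+e(\varphi_k)=e(\varphi)$$
and each $\varphi_i$ is homotopic to a continuous Sobolev map $u_i$ with $E(u_i)=e(\varphi_i)$. The maps $u_i$ are harmonic, and those defined on a sphere are infinitesimally quasiconformal.
\end{theorem}

Here harmonic means locally energy minimizing. The main theorem of \cite{MVW} is the case $\delta(r)=Cr^2$. As in that paper, a version of the Sacks-Uhlenbeck theorem follows.

\begin{corollary}\label{cor:SU}
If $X$ is as in Theorem~\ref{thm:main}, then $\pi_2(X)$ is generated by elements whose free homotopy classes contain continuous energy minimizers.
\end{corollary}

The Dini condition is the exact threshold for Theorem~\ref{thm:main}, up to mild regularity assumptions on $\delta$.

\begin{theorem}\label{thm:sharp}
Let $\delta$ be continuous, with $\delta(r)/r$ non-decreasing and $\delta(r)\ge r^\beta$ for some $\beta<2$. Suppose that \eqref{eq:dini} fails. Then there is a geodesic space $X$ homeomorphic to $S^2\times S^1$ which admits a local $C\delta$-isoperimetric inequality for some $C>0$, and such that for every essential $\varphi\colon S^2\to X$ the infimum $e(\varphi)$ is finite and not attained.
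\end{theorem}

This applies for example to $\delta(r)=r/|\log r|$. Our next result provides a large class of new targets.

\begin{theorem}\label{thm:semi}
Let $X\subset\R^n$ be a compact connected semialgebraic set, equipped with its length metric. Then $X$ admits a local $\delta$-isoperimetric inequality with $\delta(r)=Cr^{1+\varepsilon}$ for some $C,\varepsilon>0$, and it satisfies all hypotheses of Theorem~\ref{thm:main}.
\end{theorem}

Thus the Sacks-Uhlenbeck theorem holds for compact real algebraic sets and complex projective varieties with arbitrary singularities. The proof rests on work of Valette \cite{Val05}, \cite{Val21}. A linear isoperimetric inequality for currents in such sets was proved by De Pauw-Hardt \cite{DH}.

What fails in Theorem~\ref{thm:sharp} is only the continuity of minimizers. To make this precise, we replace a quasiconvex metric by its length metric, which does not change energies, and embed $X$ isometrically into $\ell^\infty$. Let $N_\rho$ be the open $\rho$-neighborhood of $X$. Averaging a possibly discontinuous map $u\in W^{1,2}(M,X)$ over small balls gives a free homotopy class $[u]_\rho\in[M,N_\rho]$; see Section~\ref{sec:classes}. For a continuous map, $[\,\cdot\,]_\rho$ is its usual class in $N_\rho$. Two maps are called \emph{\v Cech homotopic} if these classes agree for all $\rho>0$. For $\varphi$ continuous or Sobolev we put
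$$e_\rho(\varphi)=\inf\{E(u): u\in W^{1,2}(M,X),\ [u]_\rho=[\varphi]_\rho\},\qquad \check e(\varphi)=\sup_{\rho>0}e_\rho(\varphi).$$
We call $X$ \emph{locally simply connected} if every neighborhood $U$ of a point contains a neighborhood of that point whose loops are null-homotopic in $U$.

\begin{theorem}\label{thm:top}
Let $X$ be a compact geodesic space that is locally simply connected and has no small essential spheres. Then every continuous $\varphi\colon M\to X$ with $\check e(\varphi)<\infty$ has an iterated decomposition such that
$$\check e(\varphi_0)+\dots+\check e(\varphi_k)=\check e(\varphi)$$
and each $\varphi_i$ is \v Cech homotopic to a Sobolev map $u_i$ with $E(u_i)=\check e(\varphi_i)$. The maps $u_i$ are harmonic, and those defined on a sphere are infinitesimally quasiconformal.
\end{theorem}

The local hypotheses here are purely topological, so the theorem applies to every geodesic metric on a closed manifold or a finite polyhedron. Under these hypotheses, \v Cech homotopic continuous maps are homotopic, and $\check e(\varphi)$ is the infimal energy of the Sobolev maps \v Cech homotopic to $\varphi$; see Proposition~\ref{prop:transfer}.

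Finally, all local hypotheses can be dropped if countably many bubbles are allowed. We say that a homotopy class \emph{splits} into a list of classes if it is related to them as in an iterated decomposition, with trivial classes permitted; see Section~\ref{sec:split}.

\begin{theorem}\label{thm:general}
Let $X$ be any compact geodesic space, and let $\varphi\colon M\to X$ be a continuous or Sobolev map with $\check e(\varphi)<\infty$. Then there are $u_0\in W^{1,2}(M,X)$ and $u_1,u_2,\ldots\in W^{1,2}(S^2,X)$, possibly constant, with
$$E(u_i)=\check e(u_i)\ \text{ for all $i$},\qquad \sum_{i=0}^\infty E(u_i)=\check e(\varphi),$$
and with the following property. For each $\rho>0$ there is $k$ such that $[\varphi]_\rho$ splits into $[u_0]_\rho,\dots,[u_k]_\rho$ and $[u_i]_\rho$ is trivial for all $i>k$.
\end{theorem}

By Theorem~\ref{thm:sharp}, the minimizers in Theorem~\ref{thm:top} can be discontinuous. We do not know how badly.

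\begin{question}
Can a minimizer as in Theorem~\ref{thm:top} be essentially discontinuous at every point?
\end{question}

\subsection{Outline of proofs}
Without an isoperimetric inequality, a short loop around a concentration point may have no filling of small energy in $X$. We fill it by a cone in $\ell^\infty$ instead. The resulting maps leave $X$, but their limits return to it. This leads to a metric counterpart of the bubbling analysis in \cite{DK}, proved in Theorem~\ref{thm:bubble}.

\begin{ingredient}
A sequence of bounded energy has limit maps $u_0,u_1,\ldots$ with values in $X$ which account for its homotopy class in every $N_\rho$, and whose total energy is at most the limit inferior of the energies.
\end{ingredient}

To reverse the process we make each map constant on a small disc by a change of variables in the domain, and join the discs by long necks. No filling in $X$ is involved. The outcome is Proposition~\ref{prop:glue}.

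\begin{ingredient}
In every compact geodesic space, $e_\rho$ is subadditive under splitting.
\end{ingredient}

For a minimizing sequence, the two ingredients force both the energy identity and the minimality of each $u_i$. The isoperimetric inequality is then needed only to make discs continuous. We convert fillings of small area into fillings of small energy and derive a differential inequality for the energy of a minimizer on concentric discs. Under \eqref{eq:dini}, this inequality shows that the circular means of the minimizer trace a curve of finite length.

\subsection{Structure of article}
Section~\ref{sec:prelim} collects background material, and Section~\ref{sec:classes} introduces homotopy classes of Sobolev maps. The two ingredients are proved in Sections~\ref{sec:bubble} and~\ref{sec:glue}. Section~\ref{sec:dini} establishes regularity under the Dini condition. In Section~\ref{sec:proofs} we prove the existence theorems and their consequences, and in Section~\ref{sec:sharp} we prove Theorem~\ref{thm:sharp}.

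\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $D_r\subset\C$ for the open disc of radius $r$ about $0$, and $|Q|$ for the measure of a set $Q\subset M$. We identify $S^2$ with $\C\cup\{\infty\}$. If $M$ is a sphere then, by uniformization, we take it to be the round one. If $M$ is orientable we orient it, and all charts and discs are positively oriented. M\"obius transformations preserve orientation. The letter $C$ denotes constants that may change from line to line.

\subsection{Sobolev maps and energy}\label{sec:sobolev}
Let $X$ be a complete metric space. For the definitions and standard facts in this subsection see \cite{KS}, \cite{HKST}, \cite[Sections 3--5]{LW17a} and \cite[Sections 2 and 3]{MVW}.

A map $u\in W^{1,2}(M,X)$ has at almost every $z$ an approximate metric derivative $\apmd u_z$, which is a seminorm on $T_zM$. The derivatives of two maps agree almost everywhere on the set where the maps agree. One sets
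$$\Area(u)=\int\J(\apmd u_z)\,dz,\qquad E(u)=\int\I(\apmd u_z)\,dz,$$
and writes $E(u|_Q)$ for the integral over a measurable set $Q$. The Jacobian $\J(\sigma)$ is $\pi$ divided by the Euclidean area of $\{\sigma\le1\}$. The \emph{definition of energy} $\I$ is a continuous, monotone, $2$-homogeneous function of the seminorm $\sigma$, comparable to $|\sigma|^2$, where $|\sigma|=\max_{S^1}\sigma$. It is invariant under linear isometries of $\R^2$, so that it is well defined on $T_zM$. As in \cite{MVW}, we assume that $\I$ is quasiconvex. We use this only through its consequence \cite[Theorem 5.4]{LW17a}: for every complete target, $E$ is lower semicontinuous along $L^2$-convergent sequences of bounded energy.

The energy is conformally invariant, and $\Area\le CE$. For curves we write $E^2(\gamma)=\int|\gamma'|^2$. Since $\apmd u$ is determined by the speed of $u$ along lines, passing from a quasiconvex metric to its length metric affects neither area nor energy. We will use the following facts.

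\begin{enumerate}
\item[(F1)] On Euclidean discs, and on balls $B\subset M$ of radius at most some $r_M>0$, the Poincar\'e inequality $\fint_B\fint_B d(u(x),u(y))\,dx\,dy\le C_PE(u|_B)^{1/2}$ holds.
\item[(F2)] A map $u\in L^2(M,X)$ is Sobolev if and only if there is a square integrable $g\colon M\to[0,\infty]$ such that $d(u(x),u(y))\le d(x,y)(g(x)+g(y))$ for all $x\ne y$. In this case $|\apmd u|\le Cg$ almost everywhere.
\item[(F3)] If $X$ is compact, a sequence of bounded energy on $M$ or $D$ has a subsequence converging in $L^2$ to a Sobolev map, and on $D$ the traces converge as well. Sobolev maps with equal traces along a common Lipschitz boundary glue to a Sobolev map. See \cite[Sections 1.12 and 1.13]{KS}.
\item[(F4)] If $u\in W^{1,2}(D,X)$ then, for almost every $r$, the curve $\gamma_r(\theta)=u(re^{i\theta})$ is Sobolev, is the trace of $u|_{D_r}$, and satisfies $E^2(\gamma_r)\le Cr\frac{d}{dr}E(u|_{D_r})$.
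\item[(F5)] If $u\in W^{1,2}(S^2,X)$ satisfies $E(u)\le E(u\circ\eta)$ for all biLipschitz homeomorphisms $\eta$ of $S^2$, then $u$ is \emph{infinitesimally quasiconformal}. This means that $\max_{S^1}\apmd u_z\le C\min_{S^1}\apmd u_z$ almost everywhere. See \cite{LW17b} and \cite[Section 3]{MVW}.
\end{enumerate}

A Sobolev map is \emph{harmonic} if each point has a neighborhood $U$ such that, on every Lipschitz domain compactly contained in $U$, the map has least energy among Sobolev maps with the same trace.

\subsection{Splittings of homotopy classes}\label{sec:split}
Let $Y$ be a path-connected space and $B\subset M$ a smoothly parametrized closed disc. Attach a second copy $B'$ of $B$ to $M$ along $\partial B$. The resulting $2$-complex $K_M$ contains the surfaces
$$M,\qquad (M\setminus B)\cup B'\cong M,\qquad B\cup B'\cong S^2,$$
where the sphere is oriented by $B$. A class $\alpha\in[M,Y]$ \emph{splits} into $\alpha_0\in[M,Y]$ and $\alpha_1\in[S^2,Y]$ if the restrictions of some continuous map $K_M\to Y$ to these surfaces represent $\alpha$, $\alpha_0$ and $\alpha_1$. This does not depend on $B$, since any two discs are ambient isotopic. More generally, $\alpha$ splits into $\alpha_0,\dots,\alpha_k$ if this list arises from $\alpha$ by $k\ge0$ such steps, up to the order of the spherical classes.

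We regard a map $a\colon(\bar D,S^1)\to(Y,y)$ as a sphere that is constant outside $D$. For a path $\gamma$ ending at $y$, let $\gamma\cdot a$ denote the usual change of base point. If $f\colon M\to Y$ equals $y$ on $B$, let $f\#a$ be the map equal to $f$ outside $B$ and to $a$ on $B$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item[(a)] Suppose that $\alpha$ splits into $\alpha_0$ and $\alpha_1$. Let $f\in\alpha_0$ be constant on $B$, and let $a\colon(\bar D,S^1)\to(Y,y)$ represent $\alpha_1$. Then $f\#(\gamma\cdot a)\in\alpha$ for some path $\gamma$ from $f(B)$ to $y$.
\item[(b)] If $[\varphi]$ splits into $\alpha_0,\dots,\alpha_k$, then $\varphi$ has an iterated decomposition whose classes form, up to order, a sublist of $\alpha_0,\dots,\alpha_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the homotopy extension property, we may prescribe the map $K_M\to Y$ on any one of the three surfaces, within its class. For (a), let it be $f$ on the second surface. On $M$ it then has the form $f\#a'$, with $a'$ freely homotopic to $a$. Thus $a'$ is homotopic to some $\gamma\cdot a$ relative to $S^1$.

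For (b), suppose that one of the steps produces a trivial spherical class. By (a), the other class produced in this step equals the class being split. We may therefore omit this step, together with all steps applied to the trivial class and its descendants. After finitely many omissions no such step is left. We realize the remaining steps one at a time, each time prescribing the map on the first surface.
\end{proof}

\section{Homotopy classes of Sobolev maps}\label{sec:classes}
In this section we define the classes $[u]_\rho$ and compare them with homotopy classes in $X$. Here and in Sections~\ref{sec:bubble}--\ref{sec:dini}, $X$ is a compact geodesic space, isometrically embedded into $V=\ell^\infty$.

For $u\in W^{1,2}(M,V)$ and $0<t\le r_M$ put $A_tu(z)=\fint_{B(z,t)}u$. This is continuous in $(z,t)$. Let $\Delta(u)$ be the essential supremum of $\dist(u,X)$. By (F1),
\begin{equation}\label{eq:average}
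 \dist(A_tu(z),X)\le\Delta(u)+C_PE(u|_{B(z,t)})^{1/2}.
\end{equation}
If $\Delta(u)<\rho$, then for all small $t$ the maps $A_tu$ take values in $N_\rho$ and are homotopic there. We denote their class by $[u]_\rho$. It is the usual class if $u$ is continuous. For manifold targets this construction goes back to Schoen-Uhlenbeck \cite{ScU} and Brezis-Nirenberg \cite{BN}.

We call a sequence $(v_n)\subset W^{1,2}(M,V)$ \emph{admissible} if it has bounded energy and $\Delta(v_n)\to0$. We call it \emph{$\varepsilon$-distributed} if there is $r>0$ such that, for all large $n$, the energy of $v_n$ on every ball of radius $r$ is at most $\varepsilon$.

\begin{lemma}\label{lem:stable}
For each $\rho>0$ there is $\varepsilon_\rho>0$ with the following property. If an admissible $\varepsilon_\rho$-distributed sequence $(v_n)$ on $M$ or on $S^2$ converges in $L^2$ to a Sobolev map $u$, then $[v_n]_\rho=[u]_\rho$ for all large $n$.
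\end{lemma}

\begin{proof}
Let $C_P\sqrt{\varepsilon_\rho}=\rho/4$, with $C_P$ valid for both surfaces. Note that $u$ has values in $X$. Choose $r$ so small that (F1) applies and that $u$, as well as $v_n$ for large $n$, has energy at most $\varepsilon_\rho$ on all $r$-balls. By \eqref{eq:average}, the maps $A_tu$ and $A_tv_n$ take values in $N_{\rho/2}$ for all $t\le r$ and large $n$. So $A_ru$ and $A_rv_n$ represent $[u]_\rho$ and $[v_n]_\rho$. Since $A_rv_n\to A_ru$ uniformly, the linear homotopy between them eventually stays in $N_\rho$.
\end{proof}

We say that an admissible sequence $(v_n)$ \emph{approximates} $u\in W^{1,2}(M,X)$ if $v_n=u$ outside measurable sets $Q_n$ with $|Q_n|\to0$ and $E(v_n|_{Q_n})\to0$. Such a sequence converges to $u$ in $L^2$ and is $\varepsilon$-distributed for every $\varepsilon>0$. Hence
\begin{equation}\label{eq:approx}
 E(v_n)\to E(u),\qquad [v_n]_\rho=[u]_\rho\ \text{ for each $\rho$ and all large $n$}.
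\end{equation}
The next lemma is the classical Lipschitz truncation. For its use with injective targets compare \cite{LWY} and \cite{IW}.

\begin{lemma}\label{lem:lip}
Every $u\in W^{1,2}(M,X)$ is approximated by a sequence of Lipschitz maps $u^n\colon M\to V$. If $u$ is constant near a compact set $Q$, we can arrange that, for each $\rho$, the maps $u^n$ with $n$ large equal $u$ on $Q$ and are pairwise homotopic in $N_\rho$ relative to $Q$.
\end{lemma}

\begin{proof}
Let $g$ be as in (F2) and put $Q_n=\{g>n\}$, so that $n^2|Q_n|\to0$. The restriction of $u$ to $M\setminus Q_n$ is $2n$-Lipschitz, and it has a $2n$-Lipschitz extension $u^n\colon M\to V$. Then $E(u^n|_{Q_n})\le Cn^2|Q_n|\to0$. Every point lies within distance $C|Q_n|^{1/2}$ of $M\setminus Q_n$, so $\Delta(u^n)\le Cn|Q_n|^{1/2}\to0$.

Suppose that $u$ is constant near $Q$. Since $X$ is bounded, we may take $g$ to be bounded on a smaller neighborhood of $Q$. There $u^n=u$ for large $n$. If $r$ is chosen small in the proof of Lemma~\ref{lem:stable}, then the homotopies from $u^n$ to $A_ru^n$ and from $A_ru^n$ to $A_ru$ are stationary on $Q$.
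\end{proof}

By \eqref{eq:approx}, the class $[u]_\rho$ does not depend on the Riemannian metric. Moreover, if $\eta$ is a biLipschitz homeomorphism of $M$, then $(u^n\circ\eta)$ approximates $u\circ\eta$. Therefore
\begin{equation}\label{eq:reparam}
 [u\circ\eta]_\rho=[u]_\rho\quad\text{if $\eta$ is homotopic to the identity.}
\end{equation}

The comparison with classes in $X$ uses a standard skeleton-by-skeleton construction; compare \cite[Sections 4 and 5]{MVW}.

\begin{proposition}\label{prop:transfer}
Suppose that $X$ is locally simply connected and has no small essential spheres. Then there are $\rho>0$ and, for each finite $2$-complex $K$, a map $R\colon[K,N_\rho]\to[K,X]$ which commutes with restriction to subcomplexes and satisfies $R[\varphi]_\rho=[\varphi]$ for all continuous $\varphi\colon K\to X$. For $u\in W^{1,2}(M,X)$ and continuous $\varphi\colon M\to X$, the following are equivalent:
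\begin{enumerate}
\item[(i)] $u$ is \v Cech homotopic to $\varphi$;
\item[(ii)] $[u]_\rho=[\varphi]_\rho$;
\item[(iii)] $R[u]_\rho=[\varphi]$.
\end{enumerate}
In particular, $\check e=e_\rho$.
\end{proposition}

\begin{proof}
By compactness, loops of small diameter in $X$ bound discs of uniformly small diameter. Given $f\colon K\to N_\rho$, triangulate $K$ so finely that the image of each simplex has diameter less than $\rho$. Send each vertex $v$ to a point of $X$ nearest to $f(v)$, each edge to a geodesic, and each triangle to a small disc. For small $\rho$ this gives a continuous map $f'\colon K\to X$ with $\|f-f'\|\le\eta(\rho)$. Here $\eta(\rho)>0$ depends only on $X$ and $\rho$, and tends to $0$ with $\rho$.

Fix $\rho$ so small that any two maps $K\to X$ at uniform distance at most $3\eta(\rho)$ are homotopic. To see that this is possible, take a fine triangulation and build the homotopy on $K\times[0,1]$. Use geodesics over vertices, small discs over edges, and null-homotopies of small spheres over triangles. Now let $R[f]$ be the class of any map $K\to X$ within distance $\eta(\rho)$ of $f$. Subdividing a homotopy in $N_\rho$ into short time intervals shows that $R$ is well defined. Its two stated properties are immediate, and so are the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

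Assume (iii) and let $0<\rho'\le\rho$. For small $t$, by \eqref{eq:average} and the first paragraph, $A_tu$ is at distance less than $\rho'$ from a continuous map $f'\colon M\to X$. Thus $[u]_{\rho'}=[f']_{\rho'}$, and so $[f']=R[u]_\rho=[\varphi]$. Hence $[u]_{\rho'}=[\varphi]_{\rho'}$, which proves (i).
\end{proof}

\section{Sequences of bounded energy}\label{sec:bubble}
This section is devoted to the first ingredient.

\begin{theorem}\label{thm:bubble}
Let $(v_n)$ be an admissible sequence of Lipschitz maps on $M$. Then there are $u_0\in W^{1,2}(M,X)$ and $u_1,u_2,\ldots\in W^{1,2}(S^2,X)$ with
$$\sum_iE(u_i)\le\liminf_{n\to\infty}E(v_n)$$
and with the following property. For each $\rho>0$ there is $k$ such that $[u_i]_\rho$ is trivial for $i>k$, and $[v_n]_\rho$ splits into $[u_0]_\rho,\dots,[u_k]_\rho$ for infinitely many $n$.
\end{theorem}

We say that $(v_n)$ is \emph{cut into} admissible sequences of Lipschitz maps $v_n^0\colon M\to V$ and $v_n^1,\dots,v_n^k\colon S^2\to V$ if
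$$E(v_n^0)+\dots+E(v_n^k)-E(v_n)\to0$$
and, for each $\rho$ and all large $n$, the class $[v_n]_\rho$ splits into $[v_n^0]_\rho,\dots,[v_n^k]_\rho$. We write $\mu_n$ for the energy measure $Q\mapsto E(v_n|_Q)$. In the next two lemmas, $(v_n)$ is as in the theorem.

\begin{lemma}\label{lem:cut}
Suppose that $\mu_n\to\mu$ weakly, and let $p\in M$. Then $(v_n)$ can be cut into two sequences such that $E(v_n^1)\to\mu(\{p\})$ and $v_n^0-v_n\to0$ in $L^2$.
\end{lemma}

\begin{proof}
We work in a conformal chart centered at $p$. Let $r_n\to0$ so slowly that $\mu_n(D_{r_n})$ and $\mu_n(D_{2r_n})$ both tend to $\mu(\{p\})$. By (F4) there are $s_n\in(r_n,2r_n)$ such that the curves $\gamma_n(\theta)=v_n(s_ne^{i\theta})$ satisfy $E^2(\gamma_n)\to0$. The cone
$$c_n(ts_ne^{i\theta})=(1-t)\gamma_n(0)+t\gamma_n(\theta),\qquad 0\le t\le1,$$
is Lipschitz, has energy at most $CE^2(\gamma_n)$, and stays within distance $\ell(\gamma_n)\to0$ of $\gamma_n(0)$. Let $v_n^0$ equal $c_n$ on $D_{s_n}$ and $v_n$ elsewhere. Let $v_n^1(z)=v_n(z)$ for $|z|\le s_n$, and $v_n^1(z)=c_n(s_n^2/\bar z)$ otherwise. These maps have the required energies. For large $n$, the maps $v_n$ and $c_n$ together define a map $K_M\to N_\rho$, which gives the splitting.
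\end{proof}

\begin{lemma}\label{lem:distribute}
For every $\varepsilon>0$, a subsequence of $(v_n)$ can be cut into finitely many $\varepsilon$-distributed sequences in such a way that $v_n^0-v_n\to0$ in $L^2$.
\end{lemma}

\begin{proof}
We may assume that $E(v_n)\to A$. If $\mu_n\to\mu$ weakly and all atoms of $\mu$ have mass less than $\varepsilon$, then $(v_n)$ is $\varepsilon$-distributed. Indeed, cover $M$ by finitely many open balls whose closures have $\mu$-measure less than $\varepsilon$, and take a Lebesgue number of the cover.

We first treat $M=S^2$ without the requirement on $v_n^0$, by induction on $\lfloor A/\varepsilon\rfloor$. If $A<\varepsilon$, there is nothing to do. Otherwise we use Hersch's lemma \cite{Hersch}: every non-zero finite absolutely continuous measure on $S^2\subset\R^3$ is mapped by some M\"obius transformation to a measure with barycenter $0$. M\"obius transformations change neither energies nor homotopy classes. We may therefore assume that $\mu_n\to\mu$, where $\mu$ has barycenter $0$. Then each atom of $\mu$ has mass at most $A/2$. If all atoms have mass less than $\varepsilon$, we are done. If one has mass $m\ge\varepsilon$, we cut there using Lemma~\ref{lem:cut}. The new limiting energies $m$ and $A-m$ are both at most $A-\varepsilon$, so the induction hypothesis applies to both sequences.

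The full statement follows by the same induction, now without M\"obius transformations. After cutting at an atom of mass at least $\varepsilon$, apply the induction hypothesis to $(v_n^0)$ and the previous paragraph to $(v_n^1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bubble}]
Pass to a subsequence along which the energy converges to the limit inferior, and give it the label $0$. At stage $j=1,2,\ldots$ apply Lemma~\ref{lem:distribute} with $\varepsilon=1/j$ to each of the finitely many sequences present. The zeroth piece of a sequence inherits its label, and the other pieces receive the next unused labels.

The images of an admissible sequence of continuous maps form, together with $X$, a compact subset of $V$. By (F3) we may thus pass to a subsequence at each stage so that all sequences converge in $L^2$. The limit $u_i$ of the sequence with label $i$ has values in $X$ and does not depend on the stage. If only finitely many labels occur, let the remaining $u_i$ be constant. Lower semicontinuity, applied at each stage, gives the energy bound.

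Fix $\rho$. Since $E(u_i)\to0$, every subsequence of $(u_i)$ has a further subsequence converging in $L^2$ to a constant. By Lemma~\ref{lem:stable}, only finitely many of the classes $[u_i]_\rho$ are non-trivial. Choose a stage $j$ with $1/j\le\varepsilon_\rho$ at which all their labels are present, and let $k$ be the largest label at this stage. Lemma~\ref{lem:stable} gives $[v_n^i]_\rho=[u_i]_\rho$ for $i\le k$ and all large $n$ in the subsequence of this stage. This is the desired splitting.
\end{proof}

\section{Gluing Sobolev maps}\label{sec:glue}
We now prove the second ingredient. The neck in the proof is the one used in \cite[Section 10]{MVW}.

\begin{proposition}\label{prop:glue}
Suppose that $\alpha\in[M,N_\rho]$ splits into $[u_0]_\rho,\dots,[u_k]_\rho$, where the $u_i$ are Sobolev maps into $X$. Then for every $\varepsilon>0$ there is $w\in W^{1,2}(M,X)$ with
$$[w]_\rho=\alpha\quad\text{and}\quad E(w)\le E(u_0)+\dots+E(u_k)+\varepsilon.$$
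If all $u_i$ are continuous, then $w$ can be chosen continuous.
\end{proposition}

We need two lemmas. The first is an instance of the technique of opening a map, due to Brezis-Li \cite{BL}.

\begin{lemma}\label{lem:open}
Every $u\in W^{1,2}(M,X)$ is approximated by a sequence in $W^{1,2}(M,X)$ each member of which is constant on some disc. If $u$ is continuous, so are these maps.
\end{lemma}

\begin{proof}
Let $g$ be as in (F2). Choose a conformal chart centered at a Lebesgue point of $g^2$ where $g$ is finite. Then $\int_{D_r}g^2\le Cr^2$ for small $r$. Define $\psi_r\colon M\to M$ to be $0$ on $D_r$, to be $2(|z|-r)z/|z|$ on $D_{2r}\setminus D_r$, and to be the identity elsewhere. These maps are uniformly Lipschitz. Hence $u\circ\psi_r$ satisfies the inequality in (F2) with the function $Cg\circ\psi_r$. A change of variables and summation over dyadic annuli give
$$\int_{D_{2r}}(g\circ\psi_r)^2\le\pi r^2g(0)^2+r\int_{D_{2r}}\frac{g(z)^2}{|z|}\,dz\le Cr^2.$$
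So $u\circ\psi_r$ is Sobolev, equals $u$ outside $D_{2r}$, and has energy at most $Cr^2$ on $D_{2r}$.
\end{proof}

\begin{lemma}\label{lem:path}
Every path $c$ in $N_\rho$ with endpoints in $X$ is homotopic in $N_\rho$, relative to its endpoints, to a Lipschitz path in $X$.
\end{lemma}

\begin{proof}
Let $\rho'<\rho$ bound the distance from the points of $c$ to $X$. Subdivide $c$ at times $t_i$ into arcs of diameter less than $\rho-\rho'$, and let $x_i\in X$ be nearest to $c(t_i)$. Then $d(x_i,x_{i+1})<2\rho$. The union of the open $\rho$-balls in $V$ about $x_i$ and $x_{i+1}$ is a simply connected subset of $N_\rho$. It contains the $i$-th arc, the segments joining its ends to $x_i$ and $x_{i+1}$ respectively, and any geodesic in $X$ from $x_i$ to $x_{i+1}$. Hence $c$ is homotopic to the concatenation of these geodesics.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
By induction we may assume that $k=1$. By Lemma~\ref{lem:open} and \eqref{eq:approx}, we may assume that $u_0$ is constant near a disc $B$, which we identify conformally with $\bar D$. Using also a M\"obius transformation and \eqref{eq:reparam}, we may assume that $u_1$ is constant near $S^2\setminus D$.

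Let $u_0^n$ and $u_1^n$ be given by Lemma~\ref{lem:lip}. For $n\ge n_0$, their homotopy classes in $N_\rho$ relative to $B$ and to $S^2\setminus D$, respectively, do not depend on $n$. By Lemmas~\ref{lem:split}(a) and~\ref{lem:path} there is a Lipschitz path $\gamma\colon[0,1]\to X$ such that $u_0^n\#(\gamma\cdot u_1^n)\in\alpha$ for $n=n_0$. The same then holds for all $n\ge n_0$.

For $0<s<1$, let $w=u_0$ outside $B$ and
$$w(z)=\begin{cases}\gamma(\log|z|/\log s)&\text{if } s\le|z|\le1,\\ u_1(z/s)&\text{if }|z|\le s.\end{cases}$$
Then $w$ is Sobolev, and it is continuous if $u_0$ and $u_1$ are. Moreover,
$$E(w)\le E(u_0)+E(u_1)+C\Lip(\gamma)^2/|\log s|.$$
Fix $s$ so that the last term is less than $\varepsilon$. The same formula, with $u_i^n$ in place of $u_i$, defines representatives of $\alpha$ that approximate $w$. By \eqref{eq:approx}, $[w]_\rho=\alpha$.
\end{proof}

\section{Regularity under a Dini isoperimetric inequality}\label{sec:dini}
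The following result takes the place of the H\"older estimates that Lytchak-Wenger \cite{LW16} obtained in the quadratic case.

\begin{theorem}\label{thm:reg}
Suppose that $X$ admits a Dini isoperimetric inequality. Then there is a non-decreasing function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that the following holds. Every $u\in W^{1,2}(D,X)$ of least energy for its trace has a continuous representative, and this representative satisfies
$$\Big\|u(z)-\fint_{B(z,r)}u\Big\|\le\omega\big(E(u|_{B(z,r)})\big)\qquad\text{whenever } B(z,r)\subset D.$$
\end{theorem}

We begin by converting area into energy. The lemma below extends the energy filling inequality of \cite{LW16}. Its proof combines the idea of Morrey's $\varepsilon$-conformality lemma, see \cite{FW} for metric targets, with a collar that keeps the boundary parametrization under control.

\begin{lemma}\label{lem:fill}
Let $\gamma\in W^{1,2}(S^1,X)$ be non-constant. Suppose that its constant speed parametrization $\bar\gamma$ is the trace of $v\in W^{1,2}(D,X)$. Then $\gamma$ is the trace of some $w\in W^{1,2}(D,X)$ with
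$$E(w)\le C\big(\Area(v)+E^2(\gamma)\big),$$
where $C$ depends only on $\I$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(\gamma)$, so that $\ell^2\le2\pi E^2(\gamma)$. We have $\gamma=\bar\gamma\circ\lambda$, where $\lambda(\theta)=\frac{2\pi}{\ell}\int_0^\theta|\gamma'|$. The annulus
\begin{equation}\label{eq:annulus}
 (t,\theta)\mapsto\bar\gamma\big((1-t)\theta+t\lambda(\theta)\big),\qquad 0\le t\le1,
\end{equation}
joins $\bar\gamma$ to $\gamma$. It has zero area and energy at most $CE^2(\gamma)$. It therefore suffices to fill $\bar\gamma$ with energy at most $C(\Area(v)+\ell^2)$. The facts on quasiconformal maps used below can be found in \cite{AIM}.

Extend $v$ to $D_6$ by $v(z)=\bar\gamma(z/|z|)$, and put $\sigma_z=\apmd v_z$. For $z\in D$ and $0<\kappa<1$ let $\sigma_z^\kappa(\xi)=\max\{\sigma_z(\xi),\kappa|\sigma_z||\xi|\}$. By dominated convergence, we can fix $\kappa$ such that
$$\int_D\J(\sigma_z^\kappa)\,dz\le\Area(v)+\ell^2.$$
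To each $z\in D$ with $\sigma_z\ne0$ assign the John ellipse of the norm $\sigma_z^\kappa$, and to every other $z\in\C$ a round disc. This is a measurable field of ellipses of bounded eccentricity. By the measurable Riemann mapping theorem, there is a quasiconformal homeomorphism $f$ of $\C$ whose derivative makes almost all of these ellipses round, and such that $f(z)=z+\sum_{n\ge1}b_nz^{-n}$ for $|z|>1$. A norm $\sigma$ with round John ellipse satisfies $|\sigma|^2\le2\J(\sigma)$. Hence, almost everywhere in $D$,
\begin{equation}\label{eq:john}
 |\sigma_z\circ Df(z)^{-1}|^2\det Df(z)\le2\J(\sigma_z^\kappa).
\end{equation}

The area theorem gives $|b_n|\le1$. Thus $|f(z)-z|\le1/3$ and $|f'(z)-1|\le1/9$ for $|z|\ge4$. Let $0\le\chi\le1$ be smooth, equal to $1$ near $\bar D_4$, supported in $D_5$, and with $|\nabla\chi|\le2$. Put $h(z)=z+\chi(z)(f(z)-z)$. Then $\|Dh-\mathrm{id}\|\le7/9$ for $|z|\ge4$. So $h$ is a proper local homeomorphism of $\C$, and hence a homeomorphism. It is quasiconformal, has dilatation at most $8$ outside $\bar D$, and is the identity outside $D_5$.

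Let $w=v\circ h^{-1}$ on $D_6$. Quasiconformal changes of variables preserve real valued $W^{1,2}_{\rm loc}$-functions, and the chain rule holds. Applying this to the functions $d(x,v(\cdot))$, $x\in X$, we find that the gradient of $d(x,w(\cdot))$ at $h(z)$ is bounded almost everywhere by $|\sigma_z\circ Dh(z)^{-1}|$. By \eqref{eq:john} and the dilatation bound, $w$ is Sobolev and
$$E(w)\le C\int_{D_6}|\sigma_z\circ Dh(z)^{-1}|^2\det Dh(z)\,dz\le C(\Area(v)+\ell^2).$$
After rescaling $D_6$ to $D$, the trace of $w$ is $\bar\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Decrease $l_0$ so that the isoperimetric inequality holds up to length $l_0$. Fix $B(z,r)\subset D$. For $t\ge0$ put
$$a(t)=E(u|_{B(z,re^{-t})}),\qquad\gamma_t(\theta)=u(z+re^{-t+i\theta}).$$
The function $a$ is non-increasing and absolutely continuous. By (F4) there is a constant $C_1$ such that $b=(-C_1a')^{1/2}$ satisfies $\ell(\gamma_t)^2\le2\pi E^2(\gamma_t)\le b(t)^2$ for almost every $t$. Since $u$ minimizes energy on every subdisc, Lemma~\ref{lem:fill} gives
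$$a(t)\le\Theta(b(t)),\qquad\text{where }\Theta(s)=C(\delta(s)+s^2),$$
for almost every $t$ with $0<b(t)\le l_0$.

Let $2^{-j}\le l_0$ and $T_j=\{2^{-j-1}<b\le2^{-j}\}$. Up to a null set, $T_j$ lies in the half-line $\{a\le\Theta(2^{-j})\}$. Therefore
$$\int_{T_j}b\le2^{j+1}C_1\int_{T_j}(-a')\le2^{j+1}C_1\Theta(2^{-j}).$$
Similarly, the integral of $b$ over $\{b>2^{-m}\}$ is at most $2^mC_1a(0)$. Consequently,
$$\int_0^\infty b\le\omega_0(a(0)),\qquad \omega_0(s)=C_1\inf_{2^{-m}\le l_0}\Big(2^ms+\sum_{j\ge m}2^{j+1}\Theta(2^{-j})\Big).$$
The series converges by \eqref{eq:dini}. Hence $\omega_0(s)\to0$ as $s\to0$.

Let $c(t)\in V$ be the mean of $\gamma_t$. Integration along rays and the Cauchy-Schwarz inequality on circles give $\|c(t)-c(t')\|\le C\int_t^{t'}b$ for almost all $t<t'$. The means of $u$ over discs about $z$ are weighted averages of the $c(t)$. They therefore converge to a point $\bar u(z)$ as the radius tends to zero, and
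$$\Big\|\bar u(z)-\fint_{B(z,r)}u\Big\|\le C\omega_0\big(E(u|_{B(z,r)})\big).$$
As $r\to0$, the right-hand side tends to zero locally uniformly in $z$. So $\bar u$ is continuous. By the Lebesgue differentiation theorem it equals $u$ almost everywhere.
\end{proof}

\begin{corollary}\label{cor:lc}
Suppose that $X$ admits a Dini isoperimetric inequality. Then $X$ is locally simply connected, and every continuous map $M\to X$ is a uniform limit of continuous Sobolev maps.
\end{corollary}

\begin{proof}
We first show that a loop $\gamma\colon S^1\to X$ with small Lipschitz constant $L$ bounds a continuous Sobolev disc, whose diameter tends to zero with $L$. By Lemma~\ref{lem:fill}, (F3) and lower semicontinuity, $\gamma$ has a filling $u$ of least energy. It is continuous in $D$ by Theorem~\ref{thm:reg}. Extend it to $D_3$ by $\gamma(z/|z|)$. The extension has energy at most $C(\delta(CL)+L^2)$, which tends to zero with $L$.

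Let $z\in D$ and $r=1-|z|$, and let $\zeta\in S^1$ be nearest to $z$. The ball $B(z,3r)\subset D_3$ contains $B(z,r)$. It also contains $B((1+r)\zeta,r)$, on which $u$ is within distance $CLr$ of $\gamma(\zeta)$. With $\varepsilon=E(u|_{B(z,3r)})$, Theorem~\ref{thm:reg} and (F1) yield
$$d(u(z),\gamma(\zeta))\le\omega(\varepsilon)+C\sqrt\varepsilon+CLr.$$
This gives both continuity up to the boundary and the bound on the diameter.

In particular, small geodesic triangles bound continuous Sobolev discs of uniformly small diameter. Given a continuous map on $M$, take a fine smooth triangulation. Keep the values at the vertices, map the edges to geodesics, and fill in such discs. This proves the approximation statement.

Given a continuous loop of small diameter, apply the same construction to the tessellation of $D$ by inscribed triangles with dyadic vertices on $S^1$. By uniform continuity of the loop, the diameters of the images of these triangles tend to zero with their generation. We thus obtain a continuous extension to $\bar D$ of small diameter.
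\end{proof}

\section{Proofs of the main theorems and their consequences}\label{sec:proofs}
We start with the most general statement and add hypotheses as we go.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:lip} and \eqref{eq:approx}, there are Lipschitz maps $v_n\colon M\to N_{1/n}$ with $[v_n]_{1/n}=[\varphi]_{1/n}$ and $E(v_n)\le\check e(\varphi)+1/n$. Let $u_0,u_1,\ldots$ be given by Theorem~\ref{thm:bubble}. Fix $\rho$, and let $k$ be as in that theorem. Since $[v_n]_\rho=[\varphi]_\rho$ for large $n$, the class $[\varphi]_\rho$ splits into $[u_0]_\rho,\dots,[u_k]_\rho$. Applying Proposition~\ref{prop:glue} to almost minimizers in these classes, we obtain
$$e_\rho(\varphi)\le\sum_{i=0}^ke_\rho(u_i)\le\sum_{i=0}^\infty\check e(u_i)\le\sum_{i=0}^\infty E(u_i)\le\check e(\varphi).$$
Taking the supremum over $\rho$ shows that the last two inequalities are equalities. The sums are finite and $\check e(u_i)\le E(u_i)$, so $\check e(u_i)=E(u_i)$ for each $i$.
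\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $\rho$ and $R$ be as in Proposition~\ref{prop:transfer}, and let $u_i$ and $k$ be as in Theorem~\ref{thm:general}. Applying $R$ to the complexes $K_M$ and $K_{S^2}$ shows that $[\varphi]$ splits in $X$ into $R[u_0]_\rho,\dots,R[u_k]_\rho$. By Lemma~\ref{lem:split}(b), after discarding some of the $u_i$ and relabeling the rest, $\varphi$ has an iterated decomposition $\varphi_0,\dots,\varphi_k$ with $[\varphi_i]=R[u_i]_\rho$. Then $u_i$ is \v Cech homotopic to $\varphi_i$. Hence $\check e(\varphi_i)=E(u_i)$ and $\sum_i\check e(\varphi_i)\le\check e(\varphi)$. The reverse inequality follows from Proposition~\ref{prop:glue}, since $\check e=e_\rho$.

Let $u$ be one of the $u_i$, so that $E(u)=e_\rho(u)$. Suppose that $u$ is not harmonic. Then there are Lipschitz domains $\Omega_n$ shrinking to a point and Sobolev maps $v_n$ into $X$, equal to $u$ outside $\Omega_n$, with $E(v_n|_{\Omega_n})<E(u|_{\Omega_n})$. This sequence approximates $u$. So $[v_n]_\rho=[u]_\rho$ for large $n$, which contradicts minimality.

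If the domain of $u$ is a sphere, \eqref{eq:reparam} gives $E(u)\le E(u\circ\eta)$ for all orientation preserving biLipschitz homeomorphisms $\eta$. Composing with a reflection gives the same for the remaining ones. By (F5), $u$ is infinitesimally quasiconformal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $X$ is geodesic. By Corollary~\ref{cor:lc}, it is locally simply connected, so Proposition~\ref{prop:transfer} applies. In particular, uniformly close maps are homotopic. Corollary~\ref{cor:lc} therefore also gives $\check e(\varphi)\le e(\varphi)<\infty$.

Let $\varphi_i$ and $u_i$ be as in Theorem~\ref{thm:top}. Being harmonic, $u_i$ has a continuous representative, by Theorem~\ref{thm:reg} applied in conformal charts. This representative is homotopic to $\varphi_i$, by Proposition~\ref{prop:transfer}. Thus $e(\varphi_i)\le E(u_i)=\check e(\varphi_i)\le e(\varphi_i)$. The continuous maps provided by Proposition~\ref{prop:glue} are likewise homotopic to $\varphi$, and hence
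$$e(\varphi)\le E(u_0)+\dots+E(u_k)=\check e(\varphi)\le e(\varphi).$$
This is the energy identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SU}]
Suppose that the free class of $a\in\pi_2(X)$ splits into $\alpha_0$ and $\alpha_1$. By Lemma~\ref{lem:split}(a), and since changes of base point are group isomorphisms, $a=a_0+a_1$ with $a_i$ in the free class $\alpha_i$. Apply this to each step of the iterated decomposition from Theorem~\ref{thm:main}.
\end{proof}

For Theorem~\ref{thm:semi} we need two results of Valette. In these statements and in the proof, distances and balls are Euclidean.

\begin{enumerate}
\item[(V1)] Let $X$ be semialgebraic and $x\in X$. There are $r_x,C_x>0$ and a Lipschitz map $H\colon[0,1]\times(X\cap\bar B(x,r_x))\to X$ such that $H(0,y)=x$, $H(1,y)=y$, and $H(\cdot,y)$ is $C_x|y-x|$-Lipschitz. This is contained in the Lipschitz conic structure theorem \cite{Val21}; see also \cite[Section 2]{VV}.
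\item[(V2)] Let $(A_x)_{x\in X}$ be a semialgebraic family of sets. There is a finite semialgebraic partition of $X$ such that each piece $S$ admits a point $x_S\in S$ and biLipschitz homeomorphisms $h_x\colon A_{x_S}\to A_x$, $x\in S$, with $(x,y)\mapsto h_x(y)$ semialgebraic. This is the biLipschitz version of Hardt's theorem \cite{Val05}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
We may assume that $X$ is not a point. By (V1), the length metric is finite and induces the Euclidean topology, and $X$ has no small essential spheres. Lipschitz curves and discs, and their lengths and areas, are the same for both metrics. It remains to prove the isoperimetric inequality.

Apply (V2) to $A_x=(X\times\{0\})\cup(\{x\}\times[0,1]^{n+1})$. By invariance of domain, $h_x$ maps the cube onto the cube. Hence it restricts to a biLipschitz homeomorphism of $X$ that sends $x_S$ to $x$. Let $\Lambda(x)$ be the biLipschitz constant of this restriction. Then $\Lambda$ is a semialgebraic function on $X$. We transport (V1) from the finitely many points $x_S$ by the maps $h_x$. This gives $c,C>0$ such that, if $\Lambda(x)r\le c$, every Lipschitz loop of length $\ell$ in $X\cap\bar B(x,r)$ bounds a Lipschitz disc of area at most
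\begin{equation}\label{eq:cone}
 C\Lambda(x)^4r\ell.
\end{equation}

The closure of the set of discontinuities of a semialgebraic function has smaller dimension than its domain. Hence there are compact semialgebraic sets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_m=X$, with $X_0\neq\emptyset$, such that $\Lambda$ is continuous on each $X_i\setminus X_{i-1}$. It is bounded on $X_0$. By the \L ojasiewicz inequality \cite[Section 2.6]{BCR}, there is $N\ge1$ with
$$\Lambda(x)\le C\dist(x,X_{i-1})^{-N}\qquad\text{for } x\in X_i\setminus X_{i-1},\ i\ge1.$$

Put $a_i=(8N)^{i-m}$. Let $\gamma$ be a loop of small length $\ell$ through a point $y$. Let $i\ge0$ be minimal with $\dist(y,X_i)\le\ell^{a_i}$, and let $x\in X_i$ be nearest to $y$. If $i\ge1$, then
$$\dist(x,X_{i-1})\ge\ell^{a_{i-1}}-\ell^{a_i}\ge\ell^{a_{i-1}}/2.$$
In all cases, therefore, $\Lambda(x)\le C\ell^{-a_i/8}$. The loop lies in $\bar B(x,r)$ with $r=2\ell^{a_i}$, and $\Lambda(x)r\le c$ when $\ell$ is small. By \eqref{eq:cone}, it bounds a disc of area at most $C\ell^{1+a_i/2}\le C\ell^{1+a_0/2}$.
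\end{proof}

\section{Sharpness of the Dini condition}\label{sec:sharp}
In this section we prove Theorem~\ref{thm:sharp}. The failure of \eqref{eq:dini} allows for cusps of infinite length. We wind two such cusps around the circle factor of $S^2\times S^1$, and use a calibration to force minimizers to follow them.

\subsection{The space}
We may assume that $l_0\le1$. We extend $\delta$ by keeping $\delta(r)/r$ constant for $r\ge l_0$. Since \eqref{eq:dini} fails, the equation
$$|t|=\int_{f(t)}^{l_0}\frac{\delta(r)}{r^2}\,dr$$
defines an even function $f\colon\R\to(0,l_0]$. For $t>0$ we have $f'=-f^2/\delta(f)$, and so $f/C\le-f'\le f^{2-\beta}$. Thus $f$ and $f'$ decay at least exponentially. Moreover,
\begin{equation}\label{eq:tail}
 \int_{|t|}^\infty f=\int_0^{f(t)}\frac{\delta(r)}{r}\,dr\le\delta(f(t)).
\end{equation}

Let $Z=[-\frac\pi2,\frac\pi2]\times\R/2\pi\Z$ be the flat cylinder with coordinates $(x,y)$. On its interior $Z^\circ$ put
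$$t=\tan x,\quad p=1+t^2,\quad q=\frac{p^2}{1+p^2},\quad s=t-y,\quad\tau=t-q\sin s.$$
The derivative $\dot q=dq/dt$ satisfies $|\dot q|\le|t|/p\le1/2$, and
$$\nabla\tau=\big(p(1-q\cos s-\dot q\sin s),\ q\cos s\big).$$
The scalar product of $\nabla\tau$ with $(1/p,1)$ is at least $1/2$, so $|\nabla\tau|\ge1/3$. On the spiral $\Gamma=\{s\in2\pi\Z\}$, the vector $\nabla\tau$ is a multiple of $(1,p)$ and hence tangent to $\Gamma$. Define
$$G=\int_0^\tau f,\qquad F=(2-\cos s)\,|\nabla G|,\qquad a=\int_0^\infty f.$$
Then $f(\tau)/3\le|\nabla G|\le F\le3|\nabla G|$. We have $|\tau-t|\le1$, and the derivatives of $s$ and $\tau$ grow at most polynomially in $t$. Therefore $F$ extends to an $L$-Lipschitz function on $Z$, for some $L\ge1$, which vanishes exactly on $\partial Z$. The function $G$ extends continuously, with boundary values $\pm a$.

Equip $Z\times S^1$ with the length pseudometric of the tensor $dx^2+dy^2+F^2d\theta^2$, and let $X$ be the associated metric space. Precisely the circles over $\partial Z$ are collapsed. So $X$ is a geodesic space homeomorphic to $S^2\times S^1$, where $(x,\theta)$ are coordinates on the sphere and $y$ is the coordinate on the circle. The open dense set $X^\circ=Z^\circ\times S^1$ carries a continuous Riemannian metric.

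For $z\in Z^\circ$, the circles over a shortest segment from $z$ to $\partial Z$ form a disc, which we call the \emph{cap} at $z$. It bounds the circle over $z$, and its radial parametrization on $\bar D$ is $L\dist(z,\partial Z)$-Lipschitz.

\subsection{The isoperimetric inequality}
\begin{lemma}\label{lem:iso}
Every sufficiently short Lipschitz loop in $X$ of length $\ell>0$ is the trace of a Sobolev disc of area at most $C\delta(C\ell)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the circle over $z\in Z^\circ$.} Follow the gradient line of $\tau$ from $z$ in a direction in which $|\tau|$ increases. As $\tau$ is proper on $Z^\circ$ and has no critical points, this line approaches $\partial Z$. By \eqref{eq:tail}, the circles over it sweep out an area of at most
$$6\pi\int_{|\tau(z)|}^\infty f\le6\pi\delta(3F(z)).$$
Stopping near $\partial Z$ and adding a cap, we fill the circle by a Lipschitz disc of area at most $7\pi\delta(3F(z))$.

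\emph{Step 2: loops near one circle.} Let $B_z\subset Z^\circ$ be the closed flat disc of radius $F(z)/(2L)$ about $z$. On it, $F(z)/2\le F\le3F(z)/2$. Suppose that the loop lies over $B_z$ and meets the circle over $z$. Contract its $Z$-component linearly to $z$, keeping $\theta$ fixed. This sweeps out an area of at most $3\ell^2$. It ends in a loop of length at most $2\ell$ in the circle over $z$, whose winding number $k$ satisfies $|k|\le\ell/(\pi F(z))$. If $k\ne0$, then $3F(z)\le\ell$, and the monotonicity of $\delta(r)/r$ gives $7\pi|k|\delta(3F(z))\le21\delta(\ell)$. Homotopies within a circle have zero area. So the loop bounds a Lipschitz disc of area at most
$$\delta_1(\ell)=3\ell^2+21\delta(\ell).$$
The function $\delta_1$ is superadditive, because $\delta_1(r)/r$ is non-decreasing.

\emph{Step 3: loops in $X^\circ$.} If $F\ge2L\ell$ somewhere on the loop, Step 2 applies. Otherwise cut the loop successively into finitely many arcs, where the $i$-th arc starts over a point $z_i$ and has length $F(z_i)/(2L)$. The last arc may be shorter. Then $\sum_iF(z_i)\le4L\ell$. Join each cut point to the flat cylinder $\{\theta=0\}$ within its circle, by a path of length at most $\pi F(z_i)$.

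The $i$-th arc, its projection to $\{\theta=0\}$, and the two adjacent paths form a loop over $B_{z_i}$ as in Step 2. These loops have total length at most $(2+8\pi L)\ell$. The projection of the whole loop bounds a disc of area at most $\ell^2$ in the flat cylinder. Altogether we obtain a Lipschitz filling of area at most $\ell^2+\delta_1((2+8\pi L)\ell)\le C\delta(C\ell)$.

\emph{Step 4: arbitrary loops.} In view of \eqref{eq:annulus}, we may assume that the loop has constant speed. Scaling $x$ by a factor slightly less than $1$ pushes a Lipschitz path in $Z\times S^1$ into $X^\circ$ and changes its length arbitrarily little. Applying this to inscribed polygons, we see that the loop is a uniform limit of $C\ell$-Lipschitz loops in $X^\circ$. By Step 3 and Lemma~\ref{lem:fill}, these have fillings of energy at most $C\delta(C\ell)$. By (F3) and lower semicontinuity, so does the given loop. Since $\Area\le CE$, the lemma follows.
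\end{proof}

\subsection{Absence of continuous minimizers}
Let $c=\I(|\cdot|)$. We claim that
\begin{equation}\label{eq:euclid}
 \I(\sigma)\ge c\,\J(\sigma)
\end{equation}
for every seminorm $\sigma$ that comes from a quadratic form. This is clear if $\sigma$ is degenerate. Otherwise, by homogeneity and invariance, we may assume that $\sigma(\xi)=|(\xi_1+b\xi_2,\xi_2)|$ for some $b\in\R$, so that $\J(\sigma)=1$. The maps $\xi\mapsto(\xi_1+b\dist(\xi_2,\frac1n\Z),\xi_2)$ have energy density $\I(\sigma)$ almost everywhere and converge uniformly to the identity. Hence \eqref{eq:euclid} follows from lower semicontinuity.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:iso}, a rescaling of $X$ admits a local $C\delta$-isoperimetric inequality. Rescaling does not affect the existence of minimizers, so we work with $X$ itself.

The pair $P=(G,\theta)$ maps $X$ to the sphere obtained from $[-a,a]\times S^1$ by collapsing the two boundary circles. Linear interpolation between $G$ and $2ax/\pi$ shows that $P$ is homotopic to the projection $S^2\times S^1\to S^2$. Thus the homotopy class of $\varphi\colon S^2\to X$ is determined by the degree $k$ of $P\circ\varphi$. Let $\varphi$ be essential, so that $k\ne0$.

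On $\Gamma$ we have $F=|\nabla G|$, and $\nabla G$ is tangent to $\Gamma$. Hence the rotationally symmetric surface $\Sigma=\Gamma\times S^1$ has area $4\pi a$. Parametrize the part of $\Sigma$ over a long compact subarc of $\Gamma$ conformally by a round annulus in $S^2$, and close it up with two caps. This gives a Lipschitz sphere of degree $\pm1$. The annulus has energy at most $4\pi ac$, and the energy of the caps tends to zero as the subarc exhausts $\Gamma$. Precomposing with $z^{|k|}$ or $\bar z^{|k|}$, we conclude that
\begin{equation}\label{eq:upper}
 e(\varphi)\le4\pi ac|k|.
\end{equation}

Suppose that a continuous Sobolev map $u$ homotopic to $\varphi$ attains $e(\varphi)$. On the open set $\Omega=u^{-1}(X^\circ)$, it is locally a classical Sobolev map. Let $j$ be the absolute value of the density of $u^*(dG\wedge d\theta)$ on $\Omega$. The degree formula for $P\circ u$ holds, by mollification, for smooth $2$-forms compactly supported in $(-a,a)\times S^1$. It gives $\int_\Omega j\ge4\pi a|k|$. The form $dG\wedge d\theta$ has norm $|\nabla G|/F=1/(2-\cos s)$. So \eqref{eq:euclid} yields
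$$\I(\apmd u)\ge c\,\big(2-\cos(s\circ u)\big)\,j\ge cj\qquad\text{almost everywhere on }\Omega.$$
By \eqref{eq:upper}, both inequalities are equalities almost everywhere.

It follows that $j$, and hence the energy density, vanishes almost everywhere on the open set $\Omega'=u^{-1}(X^\circ\setminus\Sigma)$. So $u$ is constant on each component of $\Omega'$. By continuity, each such component is also closed. Since $u$ is not constant, $\Omega'$ is empty, and thus $u(\Omega)\subset\Sigma$.

As $P\circ u$ is surjective, $\Omega$ is neither empty nor all of $S^2$. Take a path in $\Omega$ that converges to a point of $\partial\Omega$. Along its image, $\tan x$ varies continuously and tends to $\pm\infty$, while $y=\tan x$ modulo $2\pi$. Hence $y\circ u$ has no limit along the path. This contradicts the continuity of $u$.
\end{proof}

\end{document}
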